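\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\stackrel{\mathrm{ad}}{\triangleright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sect}[1]{\par\vspace{.4cm}{\bf #1}\par\nopagebreak\vspace{.15cm}}
\begin{document}

\begin{center}
{\bf THE CARTAN IDENTITY ON QUANTUM GROUPS\\
AS A CROSS-MULTIPLICATION RULE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.3cm}

{\small
A short proof is given of the theorem of Radko and Vladimirov on the
bicovariant algebra of functions, forms, Lie derivatives and inner
derivations on a quantum group. A single reordering formula, applied to
multiplication by a form, is the rule of the cross-product. Applied to the
exterior differential, it is the Cartan identity in all degrees. The proof
of this identity thus needs no twisted Leibniz rules and no induction on
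the degree. The argument is compared with the earlier ones.}

\sect{I. Introduction}

Woronowicz~\cite{Wo} extends a bicovariant first-order calculus $\Gamma$
over a Hopf algebra $A$ to a differential algebra
$\Gamma^\wedge=A\oplus\Gamma\oplus\Gamma^2\oplus\ldots$, which by a theorem
of Brzezi\'nski~\cite{Br} is a graded Hopf algebra. Lie derivatives and
inner derivations were added to this picture in~\cite{SWZ1,AC}, and
cross-products entered the subject in~\cite{SWZ2,Sc}.

Radko and Vladimirov~\cite{RV} (see also~\cite{Vl}) showed that the
cross-product of $\Gamma^\wedge$ with its dual is a bicovariant algebra
containing all these objects. They found its commutation relations and
proved that the classical Cartan identity holds in it. The last step is the
longest. It is an induction on the degree, in which each operator is
expanded by its own twisted Leibniz rule. The shortest earlier proof known
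to us is Schupp's~\cite{Sc}, which organizes the same rules into a
coproduct calculation.

We show that those rules can be bypassed. To move a Lie derivative or an
inner derivation past an operator $T$, it is enough to know how $T$ passes
through the coproduct of $\Gamma^\wedge$, and for $T=d$ this involves no
deformation at all. The theorem of~\cite{RV} is stated in full in
Sect.~III and proved in Sects.~II, IV and V. As in~\cite{RV}, the existence
of the Hopf algebra $\Gamma^\wedge$ is the starting point. For the Cartan
identity alone, the calculation consists of eqs.~(\ref{main})
and~(\ref{coder}).

\sect{II. Reordering formula and the cross-product}

Let $H=\bigoplus_{n\ge0}H^n$ be a graded Hopf algebra over $\mathbb C$, with
$\Delta(\rho)=\rho_{(1)}\otimes\rho_{(2)}$. Degrees are written $|\cdot|$,
and all tensor products follow the sign rule
$$
(P\otimes Q)(P'\otimes Q')=(-1)^{|Q||P'|}PP'\otimes QQ' ,
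$$
for maps and elements alike. A functional on $H^n$ is extended by zero to
the other components and has degree $-n$. Functionals multiply by
$\theta\eta=(\theta\otimes\eta)\circ\Delta$ and act on $H$ by
\begin{equation}\label{hat}
\hat\theta\doteq(\id\otimes\theta)\circ\Delta\,,\qquad
\theta\triangleright\rho\doteq\hat\theta(\rho)\,.
\end{equation}
The coalgebra axioms give $\varepsilon\circ\hat\theta=\theta$,
$\theta\circ\hat\eta=\theta\eta$ and
$\hat\theta\circ\hat\eta=\widehat{\theta\eta}$.

For an operator $T$ on $H$, let $\theta[T]$ denote the functional
$\theta\circ T$. An element $\rho\in H$ is treated as the operator of left
multiplication, so that $\la\theta[\rho],\tau\ra=\la\theta,\rho\tau\ra$.
Suppose that
\begin{equation}\label{hyp}
\Delta\circ T=(T_{(1)}\otimes T_{(2)})\circ\Delta
\end{equation}
for some finite sum $T_{(1)}\otimes T_{(2)}$ of tensor products of
homogeneous operators. Applying $\id\otimes\theta$ to both sides, we get the
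reordering formula
\begin{equation}\label{main}
\boxed{\ \hat\theta\circ T
=(-1)^{|\theta||T_{(1)}|}\;T_{(1)}\circ\widehat{\theta[T_{(2)}]}\ }
\end{equation}

Let $H^*$ be a Hopf dual of $H$, that is, a graded Hopf algebra of
functionals whose operations are transposed from those of $H$. The largest
one consists of all $\theta$ for which the $\theta[\rho]$, $\rho\in H$, span
a finite-dimensional space~\cite{Sw}. The cross-product $H\rtimes H^*$ is
the space $H\otimes H^*$ of sums of products $\rho\theta$, multiplied by
means of
\begin{equation}\label{cross}
\theta\rho=(-1)^{|\theta_{(2)}||\rho|}
(\theta_{(1)}\triangleright\rho)\,\theta_{(2)}
=(-1)^{|\theta||\rho_{(1)}|}\rho_{(1)}\,\theta[\rho_{(2)}]\,.
\end{equation}
Since $\Delta$ is multiplicative, $T=\rho$ satisfies (\ref{hyp}), and
(\ref{main}) then has exactly the form (\ref{cross}). Hence
$\pi(\rho\theta)\doteq\rho\circ\hat\theta$ is a multiplicative map into
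$\mathrm{End}\,H$.

Associativity and bicovariance of $H\rtimes H^*$ are
standard~\cite{Sw,SWZ2}, and we include the short verification. The left
coaction $\Delta_L(\rho\theta)=\rho_{(1)}\otimes\rho_{(2)}\theta$ is
multiplicative, because
$$
(1\otimes\theta)\,\Delta(\rho)
=(-1)^{|\theta|(|\rho_{(1)}|+|\rho_{(2)}|)}
\rho_{(1)}\otimes\rho_{(2)}\theta[\rho_{(3)}]=\Delta_L(\theta\rho)\,.
$$
So $(\id\otimes\pi)\circ\Delta_L$ is a multiplicative map into the
associative algebra $H\otimes\mathrm{End}\,H$. It is injective, since
composing the second factor with $\varepsilon$ returns
$\rho\otimes\theta$. This proves associativity. Next, the adjoint action
\begin{equation}\label{adj}
\theta\ad p=(-1)^{|\theta_{(2)}||p|}\,\theta_{(1)}\,p\,S(\theta_{(2)})\,,
\qquad p\in H\rtimes H^*,
\end{equation}
respects a product $pq$, as one sees by inserting
$S(\theta_{(2)})\theta_{(3)}$ between $p$ and $q$. By (\ref{cross}), it
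sends $\rho\in H$ to
$(\theta_{(1)}\triangleright\rho)\theta_{(2)}S(\theta_{(3)})
=\theta\triangleright\rho$. Bicovariance in the sense of~\cite{RV} consists
of these two covariance properties and their transposes, a right
$H^*$-action and a right $H$-coaction. As there, in infinite dimension the
right coaction is a formal sum over dual bases which stands
for~(\ref{adj}).

\sect{III. Woronowicz's complex and the theorem}

Let $A$ have an invertible antipode, and let $\{\omega^i\}$ be a finite
basis of left-invariant 1-forms of a bicovariant calculus $\Gamma$. Repeated
indices are summed, and $a,b\in A$. We use the following description of
$\Gamma^\wedge$ from~\cite{Wo,Br}.

It is a graded algebra spanned by the forms $a\,db_1\ldots db_n$, where $d$
obeys the graded Leibniz rule and $d^2=0$. The $\omega^i$ are a basis of
$\Gamma$ as a left $A$-module, and
\begin{equation}\label{data}
\omega^jb=(f^j_k\triangleright b)\,\omega^k\,,\qquad
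db=(\chi_k\triangleright b)\,\omega^k
\end{equation}
for certain functionals $f^j_k,\chi_k$ on $A$. It is also a graded Hopf
algebra extending $A$, whose coproduct on $\Gamma$ is the sum of the two
coactions:
\begin{equation}\label{cop}
\Delta(db)=db_{(1)}\otimes b_{(2)}+b_{(1)}\otimes db_{(2)}\,,\qquad
\Delta(\omega^j)=1\otimes\omega^j+\omega^l\otimes r^j_l\,.
\end{equation}
Here $r^j_l\in A$ and $\varepsilon(r^j_l)=\delta^j_l$.

Following~\cite{Vl,RV}, define functionals $\gamma_i$ of degree $-1$ and
two sets of constants by
\begin{equation}\label{gamma}
\la\gamma_i,a\omega^j\ra=\varepsilon(a)\,\delta^j_i\,,\qquad
\sigma^{lk}_{ij}=\la f^l_j,r^k_i\ra\,,\qquad
C^k_{ij}=\la\chi_j,r^k_i\ra\,.
\end{equation}
Let $(\Gamma^\wedge)^*$ be any Hopf dual containing $\gamma_i,\chi_i,f^j_i$
(we check in Sect.~IV that the largest one does), and let $A^*$ be its part
of degree zero. The Lie derivative ${\cal L}_h$, $h\in A^*$, and the inner
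derivation $\imath_i$ are the adjoint actions of $h$ and $\gamma_i$. By
Sect.~II, on forms they equal $\hat h$ and $\hat\gamma_i$. The result
of~\cite{RV} reads as follows.

\medskip

{\em The algebra ${\cal G}=\Gamma^\wedge\rtimes(\Gamma^\wedge)^*$ is
associative and bicovariant. In addition to the relations of
$\Gamma^\wedge$, the elements $a,\omega^i,\chi_i,\gamma_i$ satisfy
\begin{gather}
\gamma_ia-a\gamma_i=0\,,\qquad
\chi_ia-a\chi_i=(\chi_k\triangleright a)f^k_i\,,\label{r1}\\
\gamma_i\omega^j+\omega^j\gamma_i=f^j_i\,,\qquad
\chi_i\omega^j-\omega^j\chi_i=C^j_{lk}\,\omega^lf^k_i\,,\label{r2}\\
\gamma_i\chi_j-\sigma^{lk}_{ij}\chi_l\gamma_k=C^k_{ij}\gamma_k\,,\qquad
\chi_i\chi_j-\sigma^{lk}_{ij}\chi_l\chi_k=C^k_{ij}\chi_k\,,\label{r3}\\
\la\gamma_i\gamma_j,a\,\omega^m\omega^n\ra
=\varepsilon(a)(\sigma^{mn}_{ij}-\delta^m_i\delta^n_j)\,.\label{r4}
\end{gather}
On forms of every degree,}
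\begin{equation}\label{cartan}
{\cal L}_h\circ d=d\circ{\cal L}_h\,,\qquad
{\cal L}_{\chi_i}=d\circ\imath_i+\imath_i\circ d\,.
\end{equation}

The first assertion is Sect.~II with $H=\Gamma^\wedge$. We turn to the
others.

\sect{IV. Commutation relations}

The functionals $\theta[T]$ that we need fit into one table:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
T & a & \quad\omega^j\quad & d\\ \hline
\gamma_i[T] & \varepsilon(a)\gamma_i & f^j_i & \chi_i\\
\chi_i[T] & \varepsilon(a)\chi_i+\la\chi_k,a\ra f^k_i & 0 & 0
\end{array}
\end{equation}
For the first row, apply $\gamma_i$ to $ab\,\omega^k$ and to the two
equations (\ref{data}). The zeros are forced by degree. For the remaining
entry, apply $\gamma_i$ to $d(ab)=a\,db+(\chi_k\triangleright a)\,\omega^kb$
and use the first row:
\begin{equation}\label{chi}
\la\chi_i,ab\ra=\varepsilon(a)\la\chi_i,b\ra+\la\chi_k,a\ra\la f^k_i,b\ra\,.
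\end{equation}
Likewise $f^j_i[a]=\gamma_i[\omega^ja]=\la f^j_k,a\ra f^k_i$. The span of
$\gamma_i,\chi_i,f^j_i$ is therefore stable under all the maps
$\theta\mapsto\theta[\rho]$, and so lies in the largest Hopf dual.

For $\rho=a$ and $\rho=\omega^j$, the rule (\ref{cross}) says
$$
\theta a=a_{(1)}\theta[a_{(2)}]\,,\qquad
\theta\omega^j=\theta[\omega^j]+(-1)^{|\theta|}\omega^l\,\theta[r^j_l]\,.
$$
Inserting the first two columns of the table gives (\ref{r1}) and
(\ref{r2}).

For (\ref{r3}) we argue by duality, as in~\cite{RV}. By (\ref{cop}),
$$
\la\gamma_ih,a\omega^k\ra=\la h,ar^k_i\ra\,,\qquad
\la h\gamma_i,a\omega^k\ra=\la h,a\ra\,\delta^k_i
\qquad(h\in A^*)\,.
$$
Define $h^k_i$ by $\la h^k_i,a\ra=\la h,ar^k_i\ra$. Then
\begin{equation}\label{gh}
\gamma_ih=h^k_i\gamma_k\,,\qquad \chi_ih=h^k_i\chi_k\,,
\end{equation}
where the second equality is the first evaluated on $db$ with the help of
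(\ref{cop}). For $h=\chi_j$, eq.~(\ref{chi}) gives
$h^k_i=\sigma^{lk}_{ij}\chi_l+C^k_{ij}\varepsilon$, and (\ref{gh}) becomes
(\ref{r3}).

Finally, let the first relations of (\ref{r1}) and (\ref{r2}) act on forms
through $\pi$:
$$
\hat\gamma_j(a\,\omega^m\omega^n)
=a\,(f^m_j\triangleright\omega^n-\omega^m\delta^n_j)
=(\sigma^{mn}_{lj}-\delta^m_l\delta^n_j)\,a\omega^l\,.
$$
Pairing this with $\gamma_i$ gives (\ref{r4}).

\sect{V. Cartan identity}

It remains to take $T=d$. The map $D=d\otimes\id+\id\otimes d$ is a graded
derivation of $\Gamma^\wedge\otimes\Gamma^\wedge$ with $D^2=0$, and
$\Delta(db)=D\Delta b$ by (\ref{cop}). So for $\rho=a\,db_1\ldots db_n$,
\begin{equation}\label{coder}
\begin{split}
D\Delta\rho&=D\bigl(\Delta a\,(D\Delta b_1)\ldots(D\Delta b_n)\bigr)\\
&=(D\Delta a)(D\Delta b_1)\ldots(D\Delta b_n)=\Delta(d\rho)\,.
\end{split}
\end{equation}
This is (\ref{hyp}) with $T_{(1)}\otimes T_{(2)}=D$. Formula (\ref{main})
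now reads
\begin{equation}\label{gen}
\hat\theta\circ d=(-1)^{|\theta|}\,d\circ\hat\theta+\widehat{\theta[d]}\,.
\end{equation}
For $\theta=h$ we have $h[d]=0$ by degree, and for $\theta=\gamma_i$ we have
$\gamma_i[d]=\chi_i$. These two cases are the two identities
(\ref{cartan}), and the theorem is proved.

\medskip

We add two remarks which the proof does not need. First, (\ref{gen}) uses
neither the antipode nor a basis of $\Gamma$, and it holds for every
homogeneous functional. In particular, it covers the second set of inner
derivations in~\cite{RV}, which corresponds to~\cite{Sc} and is defined by
$\la\tilde\gamma_i,\omega^ja\ra=\varepsilon(a)\delta^j_i$.

Second, (\ref{cartan}) extends from forms to all of ${\cal G}$ whenever
$(\Gamma^\wedge)^*$ is stable under $\theta\mapsto\theta[d]$. (The largest
dual is, by the Leibniz rule.) Put $d\theta=-(-1)^{|\theta|}\theta[d]$, so
that the pairing is a chain map, and give ${\cal G}$ the tensor product
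differential. The product and coproduct of $\Gamma^\wedge$ are chain maps.
So is $S$, the convolution inverse of $\id$, and so are the transposes of
all three. The operations (\ref{cross}) and (\ref{adj}) are composed of
these maps and graded flips. Hence
$d(\theta\ad p)=(d\theta)\ad p+(-1)^{|\theta|}\,\theta\ad dp$, which is
(\ref{cartan}) for $\theta=h$ and $\theta=\gamma_i$.

\sect{VI. Comparison with earlier proofs}

In Sect.~V of~\cite{RV}, the relation ${\cal L}_hd=d{\cal L}_h$ is first
proved on functions and extended to all forms. The Cartan identity is then
checked on $a$, on $a\,db$, and inductively on $a\,db\,dc_1\ldots dc_n$.
This takes seven expansions, based on the coproducts of $\chi_i$,
$\gamma_i$ and $f^j_i$.

Schupp~\cite[Sect.~2.6]{Sc} also needs the commutation of $d$ with Lie
derivatives beforehand. He adjoins $d$ to the Hopf algebra of derivatives
as a primitive element and computes the coproduct of
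$d\imath_i+\imath_id$, which turns out to have the same form as that of
$\chi_i$. He then checks the identity on $a$ and $da$ and extends it to
products. The same coproduct calculation appears in~\cite{CPZ}, while
in~\cite{SWZ3} the identity is a requirement imposed on the construction.

The idea of regarding $d$ as primitive is thus found in~\cite{Sc}. In that
proof of the Cartan identity it describes how $d$ acts on a product. Here it
describes how $d$ passes through the coproduct, from which ${\cal L}_h$ and
$\imath_i$ are built. This change removes the need to know how either
operator acts on a product, so $f^j_i$ and the three coproducts never enter
the proof of (\ref{cartan}), and no terms have to cancel. Both earlier proofs
pass from generators to arbitrary forms twice, once for each identity in
(\ref{cartan}). We do so once, in (\ref{coder}), using only the ordinary
Leibniz rule.

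The ingredients themselves are known. Property (\ref{coder}) is recorded
in~\cite{RV,IO} and is an axiom in~\cite{MT}. The map
$\theta\mapsto\theta[d]$ is the $d^*$ of~\cite{RV}, where
$d^*\gamma_i=\chi_i$ is also shown. Formula (\ref{gen}) is the analogue, for
the coalgebra $\Gamma^\wedge$, of the boundary formula for the cap product
in topology~\cite[Sect.~3.3]{Ha}. The covariance checks in Sect.~II and the
derivation of (\ref{gh}) are condensed versions of those in~\cite{RV}. What
we have not seen elsewhere is the observation that the Cartan identity and
the cross-multiplication rule are two cases of (\ref{main}), so that the
four mixed relations (\ref{r1}), (\ref{r2}) and the identities
(\ref{cartan}) for $\chi_i$ are read off from the six entries of
(\ref{table}).

The change of generators and the $R$-matrix formulas for $GL_q(N)$ in
Sects.~VI and VII of~\cite{RV} are applications of the theorem, and we do
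not repeat them.

\end{document}
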